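\documentclass[oneside,10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obse}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\Sent}{\mathrm{Sent}}
\newcommand{\cl}{\mathscr{C}}
\newcommand{\rk}{\mathscr{R}}
\newcommand{\cnt}{\mathrm{Cnt}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\vphi}{\varphi}
\newcommand{\T}{\mathrm{T}}

\begin{document}

\title{On Frames for a Necessity Predicate}
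\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When necessity is a predicate of sentences, only some Kripke frames admit a valuation over the standard model of arithmetic. The Characterization Problem of Halbach, Leitgeb and Welch asks which ones do. We solve it for linear frames of any cardinality. Those that admit a valuation have one of four explicit forms, and the last form depends on a reflection property of ordinals isolated here. For frames in general our solution is negative. The countable transitive frames that admit a valuation form a $\mathbf{\Sigma}^1_1$-complete class, so no Borel or coanalytic criterion describes them. We also determine exactly the depths at which ill-foundedness can begin. One step of the proofs resembles Castaldo and Nicolai's method of classical closures, in which the structure underlying a classical extension is defined by applying the predicate twice.
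\end{abstract}

\maketitle

\section{Necessity as a Predicate (and its Frames)}

\noindent This paper is about the frames on which a self-applicable necessity predicate can be interpreted. We begin with the problem, and with a parallel in the theory of truth.

\subsection{The Characterization Problem}

A necessity predicate, unlike an operator, lets us quantify over what is necessary. It also admits self-reference. Halbach, Leitgeb and Welch \cite{hlw03} gave it a possible-worlds semantics. Arithmetic is standard at each world, and $\Box$ must apply at a world to exactly the sentences true at all the worlds it sees. Such an interpretation is a \emph{valuation}. Many frames have none, and familiar paradoxes reflect this. Montague's theorem \cite{mon63} excludes reflexive frames, and McGee's \cite{mcg85} excludes the natural numbers with the successor relation. The \emph{Characterization Problem} asks:
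\begin{quote}
Which frames admit a valuation?
\end{quote}

The closest earlier results are those of \cite{hlw03}. Converse well-founded frames admit a valuation. If a frame admits one, so does its transitive closure, and on transitive frames L\"ob's theorem holds. For the remaining transitive frames, the criteria of \cite{hlw03} concern the \emph{depth} of an ill-founded world, that is, the height of the well-founded part that it sees. A valuation exists if all these depths are at least a certain countable ordinal $\kappa$. If a valuation exists, the least of them is admissible, a limit of admissibles, or at least $\kappa$. Examples of depth below $\kappa$ come from nonstandard models of set theory.

These conditions leave a gap. Stern \cite{ste17} restates the question for transitive frames, and the semantics and its paradoxes are studied further by Halbach and Leigh \cite{hale24} and by Laan \cite{laa25}. To our knowledge the gap has not been closed even for linear orders.

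\subsection{From classical closure to frames}

The \emph{classical closure} $\cl(X)$ of a set $X$ of sentences is the set of sentences true in $(\nat,X)$. Castaldo and Nicolai \cite{cani25} interpret truth as the classical closure of a Kripkean fixed point $X$. They observe that $X$ can be recovered by doubling the predicate, since $\T\T x$ holds in $(\nat,\cl(X))$ just when $x\in X$. They call what lies under two layers of truth the \emph{deep theory}. This lets them define the determinateness predicate that Fujimoto and Halbach \cite{fuha24} take as primitive. It also gives a converse to their construction: every $\omega$-model of their theory is the closure of a fixed point defined inside it.

A valuation is an iteration of classical closure along a frame, and a classification needs a converse of the same kind. Ours has a similar form. On a linear frame, formulae with two layers of $\Box$ define the relevant worlds below a given one, their order, and what is true at each. A single extension of $\Box$ therefore computes the part of the frame on which it depends, and recursion theory can be applied to that part.

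There is a second resemblance. Call $X$ \emph{sound} if $X\subseteq\cl(X)$. This says that the closure of $X$ satisfies the axiom $\T\T x\ra\T x$ of \cite{cani25}. A world with a sound extension imposes no new constraint, so any frame can be inserted where soundness occurs. Much of our work consists in locating these places.

\subsection{Summary of the Main Results}

We write frames so that each world sees the worlds to its left. The order type of the rationals is $\eta$, and $\alpha\cdot\eta$ consists of $\eta$ copies of $\alpha$.
\begin{enumerate}[label=(\Alph*)]
\item A linear frame admits a valuation iff it is an ordinal or has one of the forms
\[
\kappa+K,\qquad \alpha+\alpha\cdot\eta+K,\qquad
\alpha+(\cdots+\alpha\cdot\eta+K_1+\alpha\cdot\eta+K_0).
\]
Here $K,K_0,K_1,\ldots$ are arbitrary linear frames, and $\alpha$ is admissible with $\omega<\alpha<\kappa$. In the last form $\alpha$ must also be \emph{nearly sound} (Dfn.~\ref{dfn:rank}, Thm.~\ref{thm:linear}). Some such $\alpha$ are nearly sound and some are not (Prop.~\ref{prop:examples}).
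\item The least depths of ill-founded worlds in transitive frames with a valuation are exactly the admissible ordinals above $\omega$ and the ordinals $\geq\kappa$ (Prop.~\ref{prop:depth}).
\item The class of countable transitive frames that admit a valuation is $\mathbf\Sigma^1_1$-complete (Thm.~\ref{thm:complete}). For linear frames the class is Borel (Cor.~\ref{cor:borel}).
\end{enumerate}
In (A), the sufficiency of being an ordinal or of the form $\kappa+K$ is from \cite{hlw03}, and the next form is close to the examples given there. Our contributions are the last form, the exhaustiveness of the list, the exclusion of inadmissible limits of admissibles in (B), and (C).

\subsection{Technical Preliminaries}

Our language is that of arithmetic with a unary predicate $\Box$. We identify sentences with their codes and write $\Sent$ for the set of them. We write $\Box A$ for $\Box\ulcorner A\urcorner$, $\Diamond A$ for $\neg\Box\neg A$, and $\top$ for $0=0$. Quantification over sentences and formulae within the language is by the usual coding. For $X\subseteq\Sent$,
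\[
\cl(X):=\{A\in\Sent\mid(\nat,X)\vDash A\}.
\]

We use the following results, for which \cite{sac90} is a general reference. The least ordinal not recursive in $Y$ is $\omega_1^Y$.

\begin{fact}\label{fact:rec}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Harrison \cite{har68})} If an ill-founded $Y$-recursive linear order has no infinite descending sequence hyperarithmetic in $Y$, its type is $\alpha\cdot(1+\eta)+\beta$, where $\beta<\alpha=\omega_1^Y$.
\item \textup{(Gandy)} Every nonempty $\Sigma^1_1(Y)$ class has a member $G$ with $\omega_1^{G\oplus Y}=\omega_1^Y$.
\item \textup{(Kleene)} $\Sigma^1_1$ conditions on $Y$ are closed under universal quantification over the reals hyperarithmetic in $Y$. There is a tree $U^Y$, uniformly recursive in $Y$, with an infinite branch but none hyperarithmetic in $Y$.
\item \textup{(Sacks \cite{sac76})} The countable admissible ordinals above $\omega$ are exactly the ordinals $\omega_1^Y$.
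\item \textup{(Enderton and Putnam \cite{enpu70})} If $\lambda<\omega_1^Y$ is a limit and $Y^{(\xi)}\leq_TZ$ for all $\xi<\lambda$, then $Y^{(\lambda)}\leq_TZ''$.
\end{enumerate}
\end{fact}

Suppose that $Y\leq_TY_n$ and $Y_{n+1}'\leq_TY_n$ for all $n$. By (v) and induction on $\xi<\omega_1^Y$, every $Y_n$ computes $Y^{(\xi)}$. So $Y_0$ computes every set hyperarithmetic in $Y$. We use (v) in this form.

\begin{obse}\label{obs:blocks}
Let $\Lambda=\alpha\cdot(1+\eta)+\beta$ with $\beta<\alpha$. Then $\Lambda$ is isomorphic to an initial segment of $\alpha\cdot(1+\eta)$ and to a convex subset of $\alpha\cdot\eta$. Every ill-founded convex subset of $\Lambda$ includes a convex copy of $\alpha\cdot\eta$. Every ill-founded initial segment of $\Lambda$ begins with $\alpha\cdot(1+\eta)$.
\end{obse}
\begin{proof}
Call the copies of $\alpha$, and the final $\beta$, \emph{blocks}. An ill-founded set meets two blocks, and the blocks strictly between these have type $\alpha\cdot\eta$. The embeddings exist because every nonempty open interval of $\eta$ has type $\eta$.
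\end{proof}

\section{Valuations}

We recall the semantics of \cite{hlw03} and put valuations on linear frames into a normal form.

\begin{dfn}
A \emph{frame} is a pair $(W,R)$ with $R\subseteq W^2$. A \emph{valuation} is a map $V\colon W\to\mathscr P(\Sent)$ such that
\[
V(w)=\bigcap\{\cl(V(u))\mid wRu\}\quad\text{for all }w\in W,
\]
where the empty intersection is $\Sent$. We write $w\vDash A$ for $A\in\cl(V(w))$, and call $w$ \emph{sound} if $V(w)$ is sound.
\end{dfn}

From now on all frames are transitive. We write $u<w$ for $wRu$, and say that $w$ \emph{sees} $u$ or that $u$ is \emph{below} $w$. We allow $w<w$. A frame is \emph{linear} if $u<w$ or $w<u$ whenever $u\neq w$. The sum $F+F'$ is the disjoint union in which, in addition, each world of $F'$ sees each world of $F$. We write $F_{<w}$ for the set of worlds below $w$, and $r$ for the frame consisting of one reflexive world.

A world $w$ is \emph{standard} if there is no infinite sequence $w>w_1>w_2>\cdots$, with repetitions allowed. Standard worlds have ordinal ranks. The \emph{depth} of a world is the least ordinal above the ranks of the standard worlds that it sees. The depth of a linear frame is the order type of its standard part. A frame is \emph{ill-founded} if it has a nonstandard world.

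At a standard world of rank $\xi$, every valuation takes the value
\[
X_\xi:=\bigcap_{\zeta<\xi}\cl(X_\zeta).
\]
We speak of truth in $(\nat,X_\xi)$ as truth at \emph{stage} $\xi$. Since $X_{\xi+1}=X_\xi\cap\cl(X_\xi)$, there is a least $\kappa$ such that $X_\kappa$ is sound, and $\kappa$ is countable.

Say that $A$ \emph{names} $w$ if $w\vDash A\land\Box\neg A$. A world has a name iff it is unsound, and such a world is irreflexive. The next lemma is L\"ob's theorem in the form we need.

\begin{lemma}[\cite{hlw03}]\label{lem:lob}
If $u\vDash A$, then $A$ names $u$ or a world below $u$.
\end{lemma}
\begin{proof}
Diagonalize to obtain $G$ equivalent to $A\land\Box\neg G$ in every $(\nat,X)$. A world that satisfies $A$ either satisfies $G$ or sees a world that does. So some $v\leq u$ satisfies $G$. If a world below $v$ satisfied $A$, the same reasoning and transitivity would give a world below $v$ satisfying $G$. This is impossible, so $A$ names $v$.
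\end{proof}

Applying the lemma to negations, we get
\begin{equation}\label{eq:unsound}
V(w)=\bigcap\{\cl(V(u))\mid u<w,\ u\text{ unsound}\}.
\end{equation}
In a linear frame, a sentence $A$ that is true somewhere names exactly one world. This is the least world at which it is true, and we denote it by $|A|$.

\begin{lemma}\label{lem:coinitial}
Under any valuation, a nonstandard world of depth less than $\kappa$ sees an unsound nonstandard world.
\end{lemma}
\begin{proof}
It sees a nonstandard $u$, of some depth $\alpha<\kappa$. If no nonstandard world below $u$ is unsound, then $V(u)=X_\alpha$ by \eqref{eq:unsound}. In that case $u$ is unsound.
\end{proof}

\begin{dfn}
A \emph{hierarchy} is a linear frame $S$ with a valuation under which every world is unsound. A \emph{cut} is an initial segment $I\subseteq S$, possibly $S$ itself. We put $V(I):=\bigcap_{a\in I}\cl(V(a))$ and call $I$ \emph{sound} if $V(I)$ is sound.
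\end{dfn}

A hierarchy is a countable strict linear order, so it has no least nonstandard world. Every ordinal $\alpha\leq\kappa$ is a hierarchy, and it has a sound cut only if $\alpha=\kappa$. We treat a cut $I$ as an extra world that sees exactly the worlds in $I$, and write $I\vDash A$ accordingly. Soundness is then a reflection principle:
\begin{equation}\label{eq:reflect}
\text{if $I$ is sound and $I\vDash A$, then $I\vDash\Diamond A$.}
\end{equation}

\begin{lemma}[Normal form]\label{lem:normal}
A linear frame admits a valuation iff it results from a hierarchy by inserting a linear frame, possibly empty, at each sound cut. Given a valuation, the hierarchy can be taken to consist of its unsound worlds.
\end{lemma}
\begin{proof}
Given a valuation, the unsound worlds form a hierarchy $S$ by \eqref{eq:unsound}. A sound world $w$ determines the cut $I=\{a\in S\mid a<w\}$. By \eqref{eq:unsound} again $V(I)=V(w)$, so $I$ is sound. Since the worlds of $S$ are irreflexive, $w$ lies strictly between $I$ and $S\setminus I$.

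Conversely, assign $V(J)$ to every world inserted at a sound cut $J$. Let $w$ be any world, and let $I$ be the set of worlds of the hierarchy below it. If $w$ sees a world inserted at $J$, then $J\subseteq I$, so $\cl(V(J))\supseteq V(J)\supseteq V(I)$. The intersection required at $w$ is therefore $V(I)$, which is the value assigned.
\end{proof}

\section{Hierarchies and their Deep Theories}

We now read a hierarchy off a single extension, using two layers of $\Box$. The comparison of names is analogous to stage comparison for inductive definitions \cite{mos74}.

\begin{lemma}[Two layers]\label{lem:layers}
Let $w$ be a world or a cut of a hierarchy. A sentence $A$ names a world below $w$ iff $w\vDash\Diamond A$. If $A$ and $B$ both do, then for every sentence $D$:
\begin{align*}
|A|<|B|&\quad\text{iff}\quad w\vDash\Box(B\ra\Diamond A),\\
|A|\vDash D&\quad\text{iff}\quad w\vDash\Box(A\land\Box\neg A\ra D).
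\end{align*}
\end{lemma}
\begin{proof}
The first claim is Lemma \ref{lem:lob}. The sentence $\Diamond A$ holds exactly above $|A|$, and $|B|$ is the least world satisfying $B$. This gives the first equivalence. The second holds because $A\land\Box\neg A$ is true only at $|A|$.
\end{proof}

We identify each world of a hierarchy $S$ with its least name. By the lemma, the set $S_{<w}$, its order, and the relation $\{(a,D)\mid a<w,\ a\vDash D\}$ are recursive in $V(w)$. The algorithms depend on neither $S$ nor $w$. In particular,
\begin{equation}\label{eq:jump}
V(a)'\leq_T\cl(V(a))\leq_TV(w)\quad\text{whenever }a<w.
\end{equation}
Let $x\prec y$ be the formula describing the algorithm for the order, with $\Box$ as its oracle. Let $\Ind$ be the sentence
\[
\text{`no infinite $\prec$-descending sequence is recursive in the extension of $\Box$'.}
\]
If $w\vDash\Ind$, every nonempty subset of $S_{<w}$ that is r.e.\ in $V(w)$ has a least element. Call $w$ \emph{inductive} if $w$ and all worlds below it satisfy $\Ind$.

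All standard worlds satisfy $\Ind$. So if $\neg\Ind$ names a world, that world is nonstandard. It follows that \emph{every ill-founded hierarchy has a nonstandard inductive world}.

\begin{dfn}
Given a sentence $\Gamma$ and a formula $\delta(x,y)$, the diagonal lemma effectively yields a formula $\cnt(y)$ such that every $(\nat,X)$ satisfies, for all $n$,
\[
\cnt(n)\lra\Gamma\land\forall m\,(\delta(m,n)\ra\Diamond\cnt(m)).
\]
We call it the \emph{counter} for $\delta$ with \emph{guard} $\Gamma$.
\end{dfn}

For a world $c$ of a hierarchy, let $\cnt_c$ be the counter for $\prec$ with guard $\Diamond c$. For $b<c$, the sentence $\cnt_c(b)$ holds at $e$ iff $c<e$ and each $\cnt_c(b')$ with $b'<b$ holds somewhere below $e$. If it holds anywhere, put $c\dotplus b:=|\cnt_c(b)|$. When $c\dotplus b$ is defined and $b'<b$, so is $c\dotplus b'$, and
\[
c<c\dotplus b'<c\dotplus b.
\]

\begin{lemma}\label{lem:add}
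Let $w$ be a nonstandard inductive world of a hierarchy $S$. There is a nonstandard $c<w$ such that $c\dotplus b$ is defined and below $w$ for all $b<c$. Every sound cut $I\subseteq S_{<w}$ that contains $c$ contains all these $c\dotplus b$.
\end{lemma}
\begin{proof}
First let $c$ be standard. We show by induction on $b<c$ that $c\dotplus b$ is defined and standard. If this holds for all $b'<b$, then every nonstandard world satisfies $\cnt_c(b)$. The least world satisfying it must then be standard.

The set
\[
E=\{c<w\mid w\nvDash\Diamond\cnt_c(b)\text{ for some }b<c\}
\]
is r.e.\ in $V(w)$ and has no standard member. It is empty or has a least element, which is nonstandard. In both cases some nonstandard $c<w$ lies outside $E$. This proves the first claim.

Now let $I\subseteq S_{<w}$ be sound with $c\in I$. We have $\Ind\in V(I)$, so $I\vDash\Ind$. The set $\{b<c\mid I\nvDash\Diamond\cnt_c(b)\}$ is recursive in $V(I)$. If it were nonempty, it would have a least element $b$, and then $I\vDash\cnt_c(b)$. By \eqref{eq:reflect} we would have $I\vDash\Diamond\cnt_c(b)$, a contradiction.
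\end{proof}

\begin{lemma}\label{lem:harrison}
Let $S$ be an ill-founded hierarchy of depth $\alpha$. There is a nonstandard $c$ such that, for $Y=V(c)$, no infinite descending sequence in $S_{<c}$ is hyperarithmetic in $Y$. Consequently $\alpha=\omega_1^Y$, and $S_{<c}$ has type $\alpha\cdot(1+\eta)+\beta$ for some $\beta<\alpha$.
\end{lemma}
\begin{proof}
Take $w$ and $c$ as in Lemma \ref{lem:add}, and choose $c>b_0>b_1>\cdots$. The worlds $d_n=c\dotplus b_n$ descend, and they lie between $c$ and $w$. By \eqref{eq:jump},
\[
Y\leq_TV(d_n)\quad\text{and}\quad V(d_{n+1})'\leq_TV(d_n)\leq_TV(w).
\]
By Fact \ref{fact:rec}(v), $V(w)$ computes every set hyperarithmetic in $Y$. As $w\vDash\Ind$, no such set is an infinite descending sequence in $S_{<c}$. This order is recursive in $Y$, so Fact \ref{fact:rec}(i) applies.
\end{proof}

The next lemma supplies hierarchies of every admissible depth below $\kappa$. We allow a base frame $B$, which will be needed in Section \ref{sec:trans}.

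\begin{lemma}\label{lem:exist}
Let $B$ be a $Y$-recursive transitive frame, possibly empty, that admits a valuation. Let $\alpha=\omega_1^Y$. There are a real $G$ with $\omega_1^G=\alpha$, a strict linear order $S$, and a valuation $V$ on $B+S$, such that $G$ computes $S$ and $V$, and:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every world of $S$ is unsound;
\item the set $X=\bigcap_{u\in B+S}\cl(V(u))$ is sound;
\item $S$ is an ordinal below $\alpha$, or has type $\alpha\cdot(1+\eta)+\beta$ with $\beta<\alpha$.
\end{enumerate}
Moreover, $B+S+K$ admits a valuation for every transitive $K$.
\end{lemma}
\begin{proof}
Consider the reals $G_0$ that code a strict linear order $S$ and a valuation on $B+S$ satisfying (i) and (ii), such that $S$ has no infinite descending sequence hyperarithmetic in $G_0\oplus Y$. We let the code include the sets $\cl(V(u))$. By Fact \ref{fact:rec}(iii) this class is $\Sigma^1_1(Y)$.

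The class is nonempty. Extend a valuation on $B$ by recursion along the ordinals placed above $B$. The values decrease strictly until a sound one is reached, at a countable ordinal, and we take $S$ to be that ordinal.

Choose $G_0$ in the class by Fact \ref{fact:rec}(ii), and put $G=G_0\oplus Y$. Fact \ref{fact:rec}(i) gives (iii). For the last claim, assign $X$ to every world of $K$.
\end{proof}

If $B=\varnothing$ and $\alpha<\kappa$, then $S$ is a hierarchy that is a sound cut of itself. It cannot be an ordinal below $\alpha$, so it is ill-founded of depth $\alpha$.

\section{Sound Cuts}

An ill-founded hierarchy may have sound cuts arbitrarily close to its standard part. We shall see that this depends only on its depth. The tool is a rank that measures how far one can get in constructing a sound cut by Henkin's method. It plays a role similar to that of indicators in models of arithmetic \cite{kipa77}.

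\begin{dfn}\label{dfn:rank}
Let $I$ be a cut of a hierarchy. By recursion on $\xi$, let $\rk_\xi(I)$ be the set of sentences $A$ such that:
\begin{enumerate}[label=(\roman*)]
\item $I\vDash\Diamond(A\land\Diamond A)$, that is, $A$ holds at two distinct worlds of $I$;
\item for all $\zeta<\xi$ and all formulae $\vphi(x)$, there is $n$ such that $A\land(\exists x\vphi\ra\vphi(n))$ is in $\rk_\zeta(I)$.
\end{enumerate}
An ordinal $\alpha\leq\kappa$ is \emph{nearly sound} if $\top\in\rk_\xi(\alpha)$ for all $\xi<\alpha$.
\end{dfn}

Near soundness refers only to the stages $X_\zeta$ with $\zeta<\alpha$. By induction on $\xi$, $I\subseteq I'$ implies $\rk_\xi(I)\subseteq\rk_\xi(I')$.

\begin{lemma}\label{lem:rank}
Let $I$ be a cut of a hierarchy.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $I$ includes a sound cut, then $\top\in\rk_\xi(I)$ for all $\xi$.
\item If $V(I)\leq_TY$ and $\top\in\rk_\xi(I)$ for all $\xi<\omega_1^Y$, then $I$ includes a sound cut.
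\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $J\subseteq I$ be sound. We show $\cl(V(J))\subseteq\rk_\xi(I)$ by induction on $\xi$. If $J\vDash A$, two applications of \eqref{eq:reflect} give $J\vDash\Diamond(A\land\Diamond A)$, so $I$ satisfies this too. For each $\vphi$ there is $n$ with $J\vDash A\land(\exists x\vphi\ra\vphi(n))$, and the induction hypothesis applies.

(ii) List the formulae with at most $x$ free effectively as $\vphi_0,\vphi_1,\ldots$. For finite sequences $\sigma$ of numbers, put
\[
A_\varnothing:=\top,\qquad A_{\sigma^\frown n}:=A_\sigma\land(\exists x\vphi_k\ra\vphi_k(n)),\quad\text{where $k$ is the length of $\sigma$.}
\]
The set $\{\sigma\mid A_\sigma\in\rk_0(I)\}$ is a $Y$-recursive tree. If it were well-founded, its root would have rank below $\omega_1^Y$. But by induction on $\xi$, if $A_\sigma\in\rk_\xi(I)$ then $\sigma$ has rank at least $\xi$. So the tree has an infinite branch $f$.

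Let $\Theta$ be the set of sentences $D$ such that, for some $k$, the sentence $A_{f\restriction k}\ra D$ holds throughout $I$. This set is closed under first-order consequence and contains every sentence true throughout $I$. Each of its members holds at two distinct worlds of $I$, so it is consistent. Each existential sentence in $\Theta$ has a numerical instance in $\Theta$. Applying this to
\[
\exists x\,((x=0\land D)\lor(x\neq0\land\neg D))
\]
shows that $\Theta$ is complete. By induction on sentences, $\Theta=\cl(X)$ for $X=\{D\mid\Box D\in\Theta\}$.

Put $J=\{a\in I\mid\Diamond a\in\Theta\}$. This is a cut, because $\Diamond a\ra\Diamond b$ holds everywhere when $b<a$. If a sentence $D$ holds nowhere in $I$, then $\neg\Diamond D\in\Theta$. Otherwise $D$ names some $a\in I$, and $\Diamond D\lra\Diamond a$ is in $\Theta$. Hence $\Diamond D\in\Theta$ iff $D$ holds somewhere in $J$, and so $X=V(J)$.

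Finally, if $D\in X\setminus\cl(X)$, then $\neg D\land\Box D\in\Theta$. But this sentence holds at no more than one world. So $J$ is sound.
\end{proof}

The classification will distinguish admissible ordinals that are nearly sound from those that are not. We check that both kinds occur. For part (ii) below, and nowhere else, we use the identification in \cite{hlw03} of $\kappa$ as the least ordinal such that $L_\kappa$ has a proper transitive $\Sigma_1$-elementary end extension. It implies that $\kappa$ is admissible and $\Pi_3$-reflecting (see \cite{riac74} for reflecting ordinals).

\begin{prop}\label{prop:examples}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\ck<\kappa$, and $\ck$ is not nearly sound.
\item Some admissible $\alpha$ with $\omega<\alpha<\kappa$ is nearly sound.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $\Coll$ be the sentence
\[
\Diamond\top\land\forall\vphi\,\big(\forall n\Diamond\vphi(n)\ra\Diamond\forall n\Diamond\vphi(n)\big).
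\]
By \eqref{eq:reflect}, every sound cut satisfies $\Coll$, and hence contains a world that satisfies it.

No stage $\xi<\ck$ satisfies $\Coll$. Stage $0$ falsifies $\Diamond\top$. For $\xi>0$, let $\cnt$ be the counter with guard $\top$ for a recursive well-order of type $\xi$. If $n$ has position $\zeta$ in this order, $\cnt(n)$ holds exactly at the stages $\geq\zeta$. If $n$ is outside its field, $\cnt(n)$ holds at every stage. Thus $\forall n\Diamond\cnt(n)$ first holds at stage $\xi$, and $\Coll$ fails there. Since $\Coll$ holds at a stage below $\kappa$, we have $\ck<\kappa$.

Take $S$ and $G$ from Lemma \ref{lem:exist} with $B=Y=\varnothing$. Then $\Coll$ names a nonstandard world $c$ of $S$, and $S_{<c}$ includes no sound cut. By Lemma \ref{lem:rank}(ii), $\top\notin\rk_\xi(S_{<c})$ for some $\xi<\omega_1^G=\ck$. Hence $\top\notin\rk_\xi(\ck)$.

(ii) Let $\alpha$ be admissible, with $\omega<\alpha\leq\kappa$. By $\Sigma$-recursion, the function $(\xi,\beta)\mapsto\rk_\xi(\beta)$ on $\alpha\times\alpha$ is $\Sigma_1$-definable over $L_\alpha$, uniformly in $\alpha$. For $\xi<\alpha$ we have
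\[
\rk_\xi(\alpha)=\bigcup_{\beta<\alpha}\rk_\xi(\beta).
\]
This follows by induction on $\xi$, using $\Sigma_1$-collection to bound the $\beta$ needed for the pairs $(\zeta,\vphi)$ in Definition \ref{dfn:rank}(ii). So $\alpha$ is nearly sound iff $L_\alpha\vDash\forall\xi\exists\beta\,(\top\in\rk_\xi(\beta))$. By Lemma \ref{lem:rank}(i), this $\Pi_2$ sentence holds in $L_\kappa$. Being admissible and above $\omega$ is expressed by a $\Pi_3$ sentence \cite{riac74}, so the conjunction reflects to some $\alpha<\kappa$.
\end{proof}

\section{Linear Frames}

We can now solve the Characterization Problem for linear frames. No restriction is placed on cardinality or on reflexive worlds.

\begin{thm}[Classification]\label{thm:linear}
A linear frame admits a valuation iff it has one of the following forms, where $K,K_0,K_1,\ldots$ are arbitrary, possibly empty, linear frames:
\begin{enumerate}[label=\textup{(\alph*)}]
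\item an ordinal;
\item $\kappa+K$;
\item $\alpha+\alpha\cdot\eta+K$, where $\alpha$ is admissible and $\omega<\alpha<\kappa$;
\item $\alpha+(\cdots+\alpha\cdot\eta+K_2+\alpha\cdot\eta+K_1+\alpha\cdot\eta+K_0)$, where $\alpha$ is admissible, nearly sound, and $\omega<\alpha<\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Sufficiency.} For (a), use the sets $X_\xi$. For (b), apply Lemma \ref{lem:normal} to the hierarchy $\kappa$.

For (c) and (d), write $\alpha=\omega_1^Y$ by Fact \ref{fact:rec}(iv). Take $S$ and $G$ from Lemma \ref{lem:exist} with $B=\varnothing$, so that $S$ has type $\alpha\cdot(1+\eta)+\beta$. By Observation \ref{obs:blocks}, a frame of form (c) is isomorphic to some $S+K'$, and so admits a valuation.

Now suppose that $\alpha$ is nearly sound, and let $c\in S$ be nonstandard. For all $\xi<\alpha=\omega_1^G$ we have
\[
\top\in\rk_\xi(\alpha)\subseteq\rk_\xi(S_{<c}).
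\]
Since $V(c)\leq_TG$, Lemma \ref{lem:rank}(ii) gives a sound cut included in $S_{<c}$. It properly includes the standard part, because $\alpha<\kappa$. As $S$ is countable, we can therefore choose sound cuts $I_0\supsetneq I_1\supsetneq\cdots$ whose intersection is the standard part.

Given a frame of form (d), embed each $I_n\setminus I_{n+1}$ convexly in the copy of $\alpha\cdot\eta$ immediately preceding $K_n$, using Observation \ref{obs:blocks}. Together with the identity on $\alpha$, this embeds the hierarchy $I_0$ in the frame. Every world outside the image lies at one of the cuts $I_n$. By Lemma \ref{lem:normal}, the frame admits a valuation.

\medskip\noindent
\emph{Necessity.} Let $F$ have a valuation and be of neither form (a) nor form (b). Then $F$ is ill-founded, of some depth $\alpha<\kappa$. Let $S$ be the hierarchy of its unsound worlds. It contains the standard part of $F$. By Lemma \ref{lem:coinitial}, every nonstandard world of $F$ sees a member of $S$ that is nonstandard in $F$. So $S$ is ill-founded of depth $\alpha$, and its nonstandard part is coinitial in that of $F$.

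Take $c_1$ and $Y=V(c_1)$ from Lemma \ref{lem:harrison}. Then $\alpha=\omega_1^Y$ is admissible and above $\omega$, and $S_{<c_1}$ has type $\alpha\cdot(1+\eta)+\beta$.

\medskip\noindent
\emph{Case 1: $\alpha$ is not nearly sound.} Fix $\xi<\alpha$ with $\top\notin\rk_\xi(\alpha)$, and put
\[
E=\{c<c_1\mid\top\in\rk_\xi(S_{<c})\}.
\]
The sets $\rk_0(S_{<c})$ with $c<c_1$ are uniformly recursive in $Y$. The set $E$ is obtained from them by arithmetical recursion of length $\xi+1<\omega_1^Y$, so it is hyperarithmetic in $Y$. By the choice of $c_1$, it is empty or has a least element. By monotonicity, it has no standard member. Hence some nonstandard $c<c_1$ lies outside $E$.

By Lemma \ref{lem:rank}(i), $S_{<c}$ includes no sound cut. By Lemma \ref{lem:normal}, $F_{<c}=S_{<c}$. By Observation \ref{obs:blocks}, $F$ begins with $\alpha\cdot(1+\eta)$, and so has form (c).

\medskip\noindent
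\emph{Case 2: $\alpha$ is nearly sound.} Let $w<c_1$ be any nonstandard inductive world of $S$. Take $c<w$ from Lemma \ref{lem:add}, and a nonstandard $b<c$. The interval $[c,c\dotplus b]$ of $S$ lies below $w$. It is ill-founded, since it contains an order-preserving image of $S_{<b}$. By Lemma \ref{lem:add} no sound cut splits it, so by Lemma \ref{lem:normal} it is convex in $F$.

By Observation \ref{obs:blocks}, the interval includes a copy of $\alpha\cdot\eta$. This copy is convex in $F$ and consists of nonstandard worlds. We may take $w$ below any given nonstandard world, and $S$ is countable. So we can choose such copies $J_0>J_1>\cdots$ coinitial in the nonstandard part of $F$. Let $K_0$ be the part of $F$ above $J_0$, and let $K_{n+1}$ be the part between $J_{n+1}$ and $J_n$. Then $F$ has form (d).
\end{proof}

Form (d) is not redundant. Take $\alpha$ from Proposition \ref{prop:examples}(ii) and let each $K_n$ be $r$. The resulting frame admits a valuation, although every nonstandard world sees a reflexive one, and it has none of the forms (a)--(c). The same pattern with $\alpha=\ck$ admits no valuation.

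\begin{corollary}
A recursive linear frame admits a valuation iff it is a well-order or begins with the Harrison order $\ck\cdot(1+\eta)$.
\end{corollary}
\begin{proof}
Its depth is at most $\ck$. Apply Theorem \ref{thm:linear} and Proposition \ref{prop:examples}(i).
\end{proof}

We regard frames whose domain is a subset of $\omega$ as points of Cantor space.

\begin{corollary}\label{cor:borel}
The countable linear frames that admit a valuation form a Borel class.
\end{corollary}
\begin{proof}
The isomorphism class of a countable structure is Borel \cite[\S16.C]{kec95}, and only countably many $\alpha$ occur in Theorem \ref{thm:linear}. A frame $F$ has form (a) or (b) iff it is an ordinal below $\kappa$, or each $\xi<\kappa$ is the type of some $F_{<w}$. It has form (c) for $\alpha$ iff some $F_{<w}$ has type $\alpha\cdot(1+\eta)$. It has form (d) for $\alpha$ iff it is ill-founded of depth $\alpha$, and below each nonstandard world there is an interval $[u,v)$ of nonstandard worlds of type $\alpha\cdot(1+\eta)$. With $\alpha$ fixed, these are Borel conditions.
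\end{proof}

\section{Transitive Frames}\label{sec:trans}

One part of the classification extends to all transitive frames, because every valuation is essentially linear just beyond the standard part.

\begin{prop}\label{prop:depth}
An ordinal $\alpha$ is the least depth of a nonstandard world in some transitive frame with a valuation iff $\alpha\geq\kappa$, or $\alpha$ is admissible and above $\omega$.
\end{prop}
\begin{proof}
Theorem \ref{thm:linear} supplies the frames $\alpha+r$ for $\alpha\geq\kappa$, and $\alpha\cdot(1+\eta)$ for the other $\alpha$.

Conversely, suppose the least depth is $\alpha<\kappa$. Let $\Lin$ be the conjunction of
\begin{gather*}
\forall A\forall D\,\big(\Box(A\land\Box\neg A\ra D)\lor\Box(A\land\Box\neg A\ra\neg D)\big),\\
\forall A\forall B\,\big(\Diamond A\land\Diamond B\ra\Box(B\ra\Diamond A)\lor\Box(A\ra\Diamond B)\lor\Box(A\land\Box\neg A\ra B\land\Box\neg B)\big).
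\end{gather*}
It holds throughout every linear frame, hence at every stage, hence at every standard world. Take a nonstandard world of depth $\alpha$. If it falsifies $\Lin$, then $\neg\Lin$ names it or a nonstandard world below it, and the named world sees a nonstandard world satisfying $\Lin$. So there is a nonstandard $w\vDash\Lin$ of depth $\alpha$. All nonstandard worlds below $w$ have depth $\alpha$ too.

Let $S$ be the set of theories $\Theta_u=\cl(V(u))$ of unsound worlds $u<w$. Put $\Theta_v<\Theta_u$ if $u$ sees a world with theory $\Theta_v$. Suppose $A$ names $v$. By the first conjunct, all worlds below $w$ named by $A$ have theory $\Theta_v$. By Lemma \ref{lem:lob}, $\Theta_v<\Theta_u$ iff $\Diamond A\in\Theta_u$. The relation is thus well defined, irreflexive and transitive. By the second conjunct it is linear. By \eqref{eq:unsound}, the map $\Theta_u\mapsto V(u)$ makes $S$ a hierarchy.

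The theories of standard worlds form an initial segment of $S$ of type $\alpha$. Those of nonstandard worlds lie above this segment. By Lemma \ref{lem:coinitial} there are some, and none is least. So $S$ is ill-founded of depth $\alpha$, and Lemma \ref{lem:harrison} applies.
\end{proof}

We now show that the rest of the classification has no counterpart for transitive frames. Two linear frames that agree at all their common standard ranks can be forced to disagree further up. This disagreement can be used to code any real into every valuation.

\begin{dfn}
Write $\gamma=\ck$. Let $H=\gamma\cdot(1+\eta)$ and $O=\gamma+\omega$. For $Z\subseteq\omega$, the frame $B_Z$ is the disjoint union of $H$ and $O$, together with a new world $c_n$ for each $n\in Z$. The world $c_n$ sees exactly the worlds of $H$ and the worlds of $O$ of rank at most $\gamma+n$.
\end{dfn}

The frame $B_Z$ is transitive. It admits a valuation, since $H$ and $O$ do by Theorem \ref{thm:linear}, and the values at the $c_n$ are then determined. Fix a real $p$ that computes copies of $H$ and $O$, along with the sequence of worlds of $O$ of ranks $\gamma+n$. Then $B_Z$ has a copy recursive in $p\oplus Z$, uniformly in $Z$.

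\begin{lemma}\label{lem:code}
Let $K$ be transitive, and fix a valuation on $B_Z+K$. There are a sentence $\Top$, true exactly at the worlds of $K$, and a recursive sequence of sentences $D_n$, such that for all $w\in K$,
\[
w\vDash\Diamond D_n\quad\text{iff}\quad n\in Z.
\]
\end{lemma}
\begin{proof}
Since $\gamma<\kappa$, some sentence $A$ names the world of rank $\gamma$ in $O$. It is false at all stages below $\gamma$. So if it holds anywhere in $H$, it names a nonstandard world of $H$. By Lemma \ref{lem:coinitial}, there is an unsound nonstandard $h\in H$ below every world of $H$ that satisfies $A$. Let $E$ name $h$. Then $E$ too is false at all stages below $\gamma$. Put
\[
Q:=A\land\Box\neg E,\qquad P:=\Diamond E\land\neg\Diamond Q.
\]
The sentence $Q$ is false throughout $H$, and in $O$ it first holds at rank $\gamma$. Hence $P$ holds in $H$ above $h$. It fails throughout $O$, because $\Diamond E$ fails at ranks up to $\gamma$ and $\Diamond Q$ holds at the later ranks.

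For $k\geq1$, the sentence $\Diamond^kQ$ is false throughout $H$. In $O$ it holds exactly at the ranks $\geq\gamma+k$. It holds at $c_n$ iff $k\leq n+1$, and it holds throughout $K$. Therefore
\[
\Top:=\forall k\,\Diamond\Diamond^kQ
\]
holds exactly in $K$. The sentence
\[
D_n:=\Diamond P\land\Diamond^{n+1}Q\land\neg\Diamond^{n+2}Q
\]
holds at $c_n$, if that world is present, and nowhere else.
\end{proof}

\begin{lemma}\label{lem:test}
Let $p\leq_TZ$. Let $L$ be a $Z$-recursive strict linear order with no infinite descending sequence hyperarithmetic in $Z$. Then $B_Z+L+r$ admits a valuation iff $L$ is ill-founded.
\end{lemma}
\begin{proof}
Suppose $L$ is ill-founded. By Fact \ref{fact:rec}(i), it begins with $\alpha\cdot(1+\eta)$ for $\alpha=\omega_1^Z$. Apply Lemma \ref{lem:exist} with $B=B_Z$ and $Y=Z$. By Observation \ref{obs:blocks}, the resulting order $S$ is isomorphic to an initial segment of $L$. So our frame has the form $B_Z+S+K$, and admits a valuation.

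Suppose instead that $L$ is a well-order of type $\lambda$, and that a valuation exists. Take $\Top$ and $D_n$ from Lemma \ref{lem:code}, with $K=L+r$. Choose a $Z$-recursive well-order $\lhd$ of type $\lambda+1$, with last element $n^*$. In an arithmetical definition of $\lhd$ from $Z$, replace each `$k\in Z$' by $\Diamond D_k$. The resulting formula $\delta$ defines $\lhd$ at every world of $K$.

Let $\cnt$ be the counter for $\delta$ with guard $\Top$. Give the worlds of $L$ their ordinal positions, and give the reflexive world position $\lambda$. By induction on $\xi\leq\lambda$, if $n$ has position $\xi$ in $\lhd$, then $\cnt(n)$ holds exactly at the worlds of $K$ of position at least $\xi$. So $\cnt(n^*)$ holds only at the reflexive world. By Lemma \ref{lem:lob} it names that world, which is impossible.
\end{proof}

\begin{thm}[Completeness]\label{thm:complete}
The class of countable transitive frames that admit a valuation is $\mathbf\Sigma^1_1$-complete under continuous reductions. So is the class of all countable frames that admit one.
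\end{thm}
\begin{proof}
The condition that a real codes the sets $V(w)$ and $\cl(V(w))$ of a valuation is arithmetical in that real and the frame. So both classes are $\Sigma^1_1$.

Given a tree $T$ on $\omega$, put $Z=p\oplus T$. Let $L_T$ be the Kleene--Brouwer order of the tree of pairs of equally long sequences from $T$ and $U^Z$, where $U^Z$ is as in Fact \ref{fact:rec}(iii). This order is uniformly recursive in $Z$, and it is ill-founded iff $T$ is. An infinite descending sequence in $L_T$ yields a branch of $U^Z$ arithmetical in that sequence and $Z$. So no such sequence is hyperarithmetic in $Z$.

By Lemma \ref{lem:test}, the transitive frame $B_Z+L_T+r$ admits a valuation iff $T$ is ill-founded. This frame depends continuously on $T$, and the set of ill-founded trees is $\mathbf\Sigma^1_1$-complete \cite[\S27.A]{kec95}.
\end{proof}

\section{Assessment}

For linear frames, Theorem \ref{thm:linear} answers the Characterization Problem in full. The order type of the frame decides whether a valuation exists. The language enters only through $\kappa$ and the set of nearly sound ordinals, and neither depends on the frame.

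For frames in general we have not given a list of forms, and Theorem \ref{thm:complete} is the sense in which we settle the problem. The class is not coanalytic. So no sentence of $\mathcal L_{\omega_1\omega}$ defines it among the countable frames. Nor does any condition saying that a relation, obtained from the frame in a Borel way, is well-founded. The definition of a valuation is already as simple, in descriptive complexity, as a criterion can be.

Depth is similarly limited. All the frames in our reduction have the same standard part, and in all of them the least depth of a nonstandard world is $\ck$. Proposition \ref{prop:depth} is the exact restriction on that invariant, and the invariant cannot decide the problem.

Allowing larger infinitary formulae does not help once uncountable frames are included. The order $\ck\cdot(1+\mathbb R)$ is back-and-forth equivalent to the Harrison order. It has depth $\ck$ and no countable ill-founded convex subset, so by Theorem \ref{thm:linear} it admits no valuation. Hence no sentence of $\mathcal L_{\infty\omega}$ defines the linear frames that admit one.

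The positive and negative results have a common source. Classical closure preserves the extension to which it is applied, one layer down. On linear frames, this lets a world recover the order beneath it and so constrains the order type. On branching frames, it lets a world recover an arbitrary real.

\section{Extensions and open questions}

We close with three questions that our methods leave open.

\begin{enumerate}[label=(\arabic*)]
\item Suppose that each world of a transitive frame sees a linear frame, while different worlds may see different ones. Theorem \ref{thm:linear} applies below each world, but the valuations must agree where these parts overlap. Is the class of such countable frames with a valuation still Borel?
\item The least nearly sound admissible ordinal above $\omega$ lies strictly between $\ck$ and $\kappa$. Where does it fall among the reflecting ordinals of \cite{riac74}?
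\item The frame $\ck\cdot(1+\mathbb R)$ acquires a valuation when the continuum is made countable. Can a frame acquire one in a forcing extension that preserves cardinals?
\end{enumerate}

\end{document}
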